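\documentclass[12pt,a4paper]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}

\title{Frame set for shifted sinc-function: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of two theorems of Belov and Semenov. The window
$$g(t)=\frac{\sin\pi b(t-iw)}{t-iw},\qquad b,w\in\R\setminus\{0\},$$
generates a Gabor frame over $\alpha\Z\times\beta\Z$ exactly when $\alpha\beta\leq1$ and $\beta\leq|b|$. A sum of modulated Cauchy kernels with a dominant first term does so exactly when $\alpha\beta\leq1$. In both cases the frame inequality follows from Parseval's identity and one pointwise estimate for the largest tail of a series. The proof uses no infinite matrices and gives explicit frame bounds.
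\end{abstract}

\maketitle

\section{Introduction}

A Gabor system is obtained from a single window $g\in L^2(\R)$ by the time-frequency shifts $\pi_{x,\omega}g(t)=e^{2\pi i\omega t}g(t-x)$. The basic problem is to decide when every $f\in L^2(\R)$ can be stably recovered from its inner products with these shifts.

\begin{definition}
For $\alpha,\beta>0$, the system $\G(g;\alpha,\beta)=\{\pi_{\alpha n,\beta m}g\}_{m,n\in\Z}$ is a {\it frame} with bounds $A,B>0$ if
$$A\|f\|_2^2\leq\sum_{m,n}|(f,\pi_{\alpha n,\beta m}g)|^2\leq B\|f\|_2^2,\qquad f\in L^2(\R).$$
The pairs $(\alpha,\beta)$ for which such bounds exist form the {\it frame set} $\mathcal{F}_g$.
\end{definition}

\subsection{Gabor frames}
The classical density theorem states that $\alpha\beta\leq1$ for every $g\in L^2(\R)$ and every $(\alpha,\beta)\in\mathcal{F}_g$, see \cite[Corollary 7.5.1]{Gro}. The difficulty lies in deciding which of these pairs give a frame. The answer is known, among other cases, for the Gaussian \cite{L,S,SW}, the one-sided exponential \cite{Jans2} and rational functions of Herglotz type \cite{BKL}. Totally positive windows were studied in \cite{GS,GRS} and recently settled in \cite{PGLST}. For the characteristic function of an interval, and hence for the usual sinc-function, the answer is known but intricate \cite{DS}.

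\subsection{Cauchy kernels and the shifted sinc-function}
Our aim is a simple proof of the following two results of Belov and Semenov \cite{BS}.

\begin{theorem}\label{mainth}
Let $w\in\R\setminus\{0\}$, and let $a_k\in\mathbb{C}$ and $b_k\in\R$ satisfy $wb_k<0$ for $k\geq1$. Suppose that
$$g(t)=\frac{1}{t-iw}\biggl(1+\sum_{k=1}^\infty a_ke^{2\pi ib_kt}\biggr),\qquad \rho:=\sum_{k=1}^\infty|a_k|e^{2\pi|wb_k|}<1.$$
Then $\mathcal{F}_g=\{(\alpha,\beta)\mid\alpha\beta\leq1\}$.
\end{theorem}

\begin{theorem}\label{mainth2}
For $b,w\in\R\setminus\{0\}$ the window
$$g(t)=\frac{\sin\pi b(t-iw)}{t-iw}$$
has the frame set $\mathcal{F}_g=\{(\alpha,\beta)\mid\alpha\beta\leq1,\ \beta\leq|b|\}$.
\end{theorem}

The theorems in \cite{BS} are stated for $w<0$ and $b>0$, and the other signs appear in the abstract.\footnote{That abstract has $|w|b_k$ in the exponent. For $w>0$ this must be read as $|wb_k|$. Otherwise the hypothesis would admit $(1-e^{-2\pi i(t-iw)})/(t-iw)$, a multiple of a modulated shifted sinc-function.} They reduce to this case. Indeed, $\pm g(t)$ and $\pm g(-t)$ have the same frame set, and up to sign the reflection replaces $w$ and $b_k$ by $-w$ and $-b_k$. So from now on $w<0$, $b_k>0$ and $b>0$.

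\subsection{Earlier proofs and the present one}
The proof in \cite{BS} uses duality and circular shifts in Paley--Wiener spaces to reach a family of infinite matrices, and then observes that their rows are diagonally dominant. In general, row dominance alone does not give a lower bound in $\ell^2$, as is noted in \cite[Section 2]{BK}.

The simplest earlier proof of Theorem \ref{mainth2} that we know is due to Belov and Kulikov \cite{BK}. They treat a class of nonnegative decreasing windows on a semi-axis, which does not cover Theorem \ref{mainth}. They apply the Ron--Shen criterion, delete rows to make the matrices triangular, and multiply by a bidiagonal matrix to make the rows dominant. The main step is then a separate dominance theorem for matrices with exponential decay \cite[Theorem 2.2]{BK}. Its proof selects the indices at which a vector has an exponentially weighted maximum, shows by a chain argument that they carry a fixed part of the norm, splits each row into near and far entries, and tunes two auxiliary parameters.

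We show that no dominance theorem is needed. For the sinc-function the idea is as follows. On the Fourier side, the Gabor coefficients of $f$ control the $L^2$ norm of a partial sum $F(x)$ of the series $\sum_{l\geq0}q^lf(x+l/\alpha)$. Here $0<q<1$, and the number of terms is positive but varies with $x$. A partial sum is the whole series minus a later tail. So the largest modulus $M(x)$ of a tail, the whole series included, satisfies
$$M(x)\leq|F(x)|+qM(x+1/\alpha).$$
Taking norms gives $\|f\|_2\leq2\|M\|_2\leq2\|F\|_2/(1-q)$, which is the lower frame bound. With a summation by parts, the same lines prove both theorems at once.

Several ingredients are borrowed. The periodization \eqref{parseval} is standard and underlies the Ron--Shen criterion. The restriction to intervals of length $\beta$ is the deletion of rows in \cite{BS,BK}. Summation by parts is the classical Enestr\"om--Kakeya device and corresponds to the bidiagonal factor in \cite{BK}. For related results on monotone windows and monotone triangular matrices see \cite{Jans,BF}. The function $M$ is a relative of the weighted maxima in \cite{BK}. The new point is to take the maximum on one side only and with exactly the decay rate of the window. It then satisfies the inequality above, which can simply be integrated.

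\smallskip

{\bf Organization of the paper and notations.} Section \ref{MC} contains the main estimate. Theorems \ref{mainth} and \ref{mainth2} are deduced from it in Sections \ref{MR} and \ref{SF}. Section \ref{FB} records two by-products. The only result of Gabor analysis used without proof is the density theorem. As in \cite{BS,BK}, it serves only to exclude $\alpha\beta>1$.

We write $\chi_E$ for the characteristic function of $E$, and $\hat g(x)=\int_\R g(t)e^{-2\pi itx}\,dt$. The Fourier transform of $\pi_{x,\omega}g$ is a unimodular multiple of $\pi_{\omega,-x}\hat g$. Hence $\G(g;\alpha,\beta)$ and $\G(\hat g;\beta,\alpha)$ are frames simultaneously, with the same bounds. Likewise, translating the window does not change the bounds.

\section{Main Estimate}\label{MC}

\begin{theorem}\label{crit}
Let $\alpha,\beta,\lambda>0$ with $\alpha\beta\leq1$, and put $T=1/\alpha$, $q=e^{-\lambda T}$. Let $h(x)=e^{-\lambda x}\varphi(x)$, where $\varphi\colon\R\to\mathbb{C}$ is bounded, measurable and zero for $x<0$. Suppose that for some $\delta>0$ and all $t\in[0,\beta)$
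\begin{equation}\label{hyp}
|h(t)|\geq\delta\qquad\text{and}\qquad\sum_{l\geq1}\bigl|\varphi(t+lT)-\varphi(t+(l-1)T)\bigr|\leq|\varphi(t)|.
\end{equation}
Then $\G(h;\beta,\alpha)$ is a frame with bounds
$$A=T\delta^2\Bigl(\frac{1-q}{1+q}\Bigr)^2,\qquad B=\frac{T\lceil T/\beta\rceil\sup|\varphi|^2}{(1-q)^2}.$$
\end{theorem}

\begin{proof}
It suffices to consider continuous $f$ with compact support. The upper bound then extends to $L^2(\R)$ by Fatou's lemma, and after that the lower bound extends by continuity. For such $f$ and fixed $x$, all sums over $l$ below are finite.

\smallskip

{\bf Periodization.} Cutting $[\beta m,\infty)$ into intervals of length $T$, we get
$$(\pi_{\beta m,\alpha n}h,f)=\int_{\beta m}^{\beta m+T}F_m(x)e^{2\pi inx/T}\,dx,\qquad F_m(x)=\sum_{l\geq0}h(x-\beta m+lT)\overline{f(x+lT)}.$$
By Parseval's identity for Fourier series,
\begin{equation}\label{parseval}
\Sigma:=\sum_{m,n}|(f,\pi_{\beta m,\alpha n}h)|^2=T\sum_m\int_{\beta m}^{\beta m+T}|F_m(x)|^2\,dx.
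\end{equation}

{\bf Upper bound.} The function $H(x)=\sum_{l\geq0}q^l|f(x+lT)|$ has norm at most $\|f\|_2/(1-q)$. We have $|F_m|\leq H\sup|\varphi|$ on $[\beta m,\beta m+T)$, and each point lies in at most $\lceil T/\beta\rceil$ of these intervals. Hence $\Sigma\leq B\|f\|_2^2$.

\smallskip

{\bf Lower bound.} Define $F$ on $\R$ by $F=F_m$ on $[\beta m,\beta m+\beta)$. Since $\beta\leq T$, identity \eqref{parseval} gives $\Sigma\geq T\|F\|_2^2$. Consider the tails and their largest modulus,
$$s_j(x)=\sum_{l\geq j}q^l\,\overline{f(x+lT)},\qquad M(x)=\max_{j\geq0}|s_j(x)|.$$
Then $M\leq H$, so $M\in L^2(\R)$. For $j\geq1$ we have $s_j(x)=qs_{j-1}(x+T)$, and therefore
\begin{equation}\label{tails}
|s_j(x)|\leq qM(x+T),\qquad j\geq1.
\end{equation}
To estimate $s_0(x)$, write $x=\beta m+t$ with $t\in[0,\beta)$ and put $\varphi_l=\varphi(t+lT)$. Summation by parts gives
$$\frac{F(x)}{h(t)}=\sum_{l\geq0}\frac{\varphi_l}{\varphi_0}\bigl(s_l(x)-s_{l+1}(x)\bigr)=s_0(x)+\sum_{l\geq1}\frac{\varphi_l-\varphi_{l-1}}{\varphi_0}\,s_l(x).$$
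By \eqref{hyp} and \eqref{tails}, this yields $|s_0(x)|\leq\delta^{-1}|F(x)|+qM(x+T)$. The other tails obey the same bound by \eqref{tails}, so
$$M(x)\leq\delta^{-1}|F(x)|+qM(x+T),\qquad x\in\R.$$
Taking $L^2$ norms, we obtain $(1-q)\|M\|_2\leq\delta^{-1}\|F\|_2$. Finally, $\overline f=s_0-s_1$, whence $\|f\|_2\leq(1+q)\|M\|_2$. Thus $\Sigma\geq T\|F\|_2^2\geq A\|f\|_2^2$.
\end{proof}

\section{Proof of Theorem \ref{mainth}}\label{MR}

By the density theorem, we only have to show that every pair with $\alpha\beta\leq1$ gives a frame. Put $\lambda=2\pi|w|$, $a_0=1$, $b_0=0$ and $c_k=a_ke^{\lambda b_k}$, so that $c_0=1$ and $\sum_{k\geq1}|c_k|=\rho$. Since $w<0$,
$$\frac{a_ke^{2\pi ib_kt}}{t-iw}=-2\pi i\,c_k\int_{b_k}^\infty e^{-\lambda x}e^{2\pi ixt}\,dx.$$
The sum of these functions over $k\geq0$ converges to $g$ in $L^2(\R)$. Hence $\hat g=-2\pi ih$, where
$$h(x)=e^{-\lambda x}\varphi(x),\qquad\varphi=\sum_{k\geq0}c_k\chi_{[b_k,\infty)},\qquad|\varphi|\leq1+\rho.$$
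For $t\geq0$ we have
$$|\varphi(t)|\geq1-\sum_{0<b_k\leq t}|c_k|=1-\rho+\sum_{b_k>t}|c_k|.$$
The sum in \eqref{hyp} is at most $\sum_{b_k>t}|c_k|$, because each $b_k>t$ lies in exactly one of the intervals $(t+(l-1)T,\,t+lT]$, $l\geq1$. So \eqref{hyp} holds with $\delta=(1-\rho)e^{-\lambda\beta}$. By Theorem \ref{crit}, $\G(\hat g;\beta,\alpha)$ is a frame, and hence so is $\G(g;\alpha,\beta)$. \qed

\section{Sinc function}\label{SF}

We turn to Theorem \ref{mainth2}. Again we may assume that $\alpha\beta\leq1$, and we put $\lambda=2\pi|w|$. From $g(t)=\pi\int_{-b/2}^{b/2}e^{2\pi ix(t-iw)}\,dx$ we see that
$$\hat g(x)=\pi e^{\lambda b/2}h(x+b/2),\qquad\text{where }h(x)=e^{-\lambda x}\varphi(x),\quad\varphi=\chi_{[0,b)}.$$
Thus $(\alpha,\beta)\in\mathcal{F}_g$ if and only if $\G(h;\beta,\alpha)$ is a frame.

\smallskip

{\bf Case $\beta\leq b$.} For $t\in[0,\beta)$ the sequence $\{\varphi(t+lT)\}_{l\geq0}$ starts with $1$ and has a single jump, from $1$ to $0$. So \eqref{hyp} holds with $\delta=e^{-\lambda\beta}$, and the system is a frame by Theorem \ref{crit}.

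\smallskip

{\bf Case $\beta>b$.} Every function of the system vanishes on $(b,\beta)$, so the system is not a frame. \qed

\section{Frame bounds and other windows}\label{FB}

\subsection{Explicit bounds}
Note that $(1-q)/(1+q)=\tanh(\pi|w|/\alpha)$ in both proofs. So for every $(\alpha,\beta)\in\mathcal{F}_g$ we have obtained the lower frame bounds
$$\frac{4\pi^2(1-\rho)^2}{\alpha}\,e^{-4\pi|w|\beta}\tanh^2\frac{\pi|w|}{\alpha}\qquad\text{and}\qquad\frac{\pi^2}{\alpha}\,e^{2\pi|w|(|b|-2\beta)}\tanh^2\frac{\pi|w|}{\alpha}$$
in Theorems \ref{mainth} and \ref{mainth2}, respectively.

\subsection{Decreasing windows}
Theorem \ref{crit} also contains the sufficiency part of \cite[Theorem 1.1]{BK}. Let $h$ vanish for $x<0$ and be nonnegative and nonincreasing on $[0,\infty)$. Suppose that $h(x+T)\leq qh(x)$ for some $q\in(0,1)$ and all $x\geq0$, where $T=1/\alpha$. Define $\lambda$ by $e^{-\lambda T}=q$ and put $\varphi(x)=e^{\lambda x}h(x)$. Then $0\leq\varphi(x+T)\leq\varphi(x)$ for $x\geq0$. So $\varphi$ is bounded, and the sum in \eqref{hyp} telescopes to at most $\varphi(t)$. Hence $\G(h;\beta,\alpha)$ is a frame whenever $\alpha\beta\leq1$ and $\inf_{[0,\beta)}h>0$.

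\end{document}
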